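# Non-Hermitian Quantum Annealing in Minimal Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast non-Hermitian quantum annealing can bring a ferromagnetic Ising ring of $N$ spins to its ground state when the decay parameter is bounded by $\Delta$. We prove that every schedule needs a time of at least $[\ln(N\Delta)-O(1)]/(2J\Delta)$. For weak decay we construct a schedule that attains this bound up to $O(\Delta^{-1}+\ln N)/J$. For strong decay we construct a schedule of duration $O(\ln N\,\ln\Delta/(J\Delta))$. The annealing time can therefore be made independent of $N$ with $\Delta=O(\ln N\,\ln\ln N)$, and it cannot with $\Delta=o(\ln N)$.

## 1 Introduction

Quantum annealing (QA) looks for the ground state of a Hamiltonian by gradually removing an auxiliary field [1]. The Ising ring is its standard test case. A linear ramp needs a time of order $N^2$ [2]. Optimized pulses reduce this to order $N$ [3], and locality forbids any further reduction for Hermitian dynamics [4].

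Nesterov, Berman and collaborators proposed non-Hermitian quantum annealing (NQA), in which the transverse field is complex [5,6]. For a linear ramp from $g+i\delta$ to zero, with $g\gg1$, they estimated the annealing time as

$$
\tau\approx\frac{(g^2+\delta^2)\ln(N/\pi)}{J\delta}. \tag{1}
$$

This time is at best of order $(g/J)\ln N$, and it grows with $\delta$ once $\delta>g$. They raised the dependence of the annealing time on the decay parameter as an open problem [6].

The estimate (1) keeps only the longest-wavelength mode. Najafzadeh et al. recently showed that this is not justified in general, because the decay excites a broad range of other modes [7]. To our knowledge, no schedule for this model has been proved to reach the ground state in logarithmic time, and no matching lower bound is known.

Related results concern different controls. Logarithmic time is optimal for imaginary-time Grover search [8]. Non-unitary circuits can be compiled into non-Hermitian adiabatic paths with a clock register [9]. Cat states can be prepared in constant depth by measuring selected spins [10]. In NQA the only control is one complex field, common to all spins.

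In this paper we optimize over all schedules of that field, keeping every mode. We obtain the optimal leading coefficient for weak decay, which is smaller than that in (1) by the factor $2(g^2+\delta^2)$. We also show that stronger decay keeps shortening the annealing, down to times independent of $N$.

Section 2 describes the model, states the result and proves the lower bound. Sections 3 and 4 construct the schedules for weak and strong decay. Section 5 discusses the result and its limitations.

## 2 Non-Hermitian Quantum Annealing

### 2.1 Description of the model

Consider a ring with an even number $N$ of spins,

$$
\mathcal H(t)=-\frac J2\sum_{n=1}^N\Big(\sigma^z_n\sigma^z_{n+1}+\tilde g(t)\,\sigma^x_n+i|\delta(t)|\Big),\qquad \tilde g=g+i\delta . \tag{2}
$$

For $\delta\ge0$ this is the model of [5,6]. For $\delta<0$ the opposite eigenstate of $\sigma^x$ decays. In both cases there is loss and no gain.

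A *schedule* is a pair of real piecewise continuous functions $g(t),\delta(t)$ on $[0,\tau]$ with $|\delta(t)|\le\Delta$. The field vanishes for $t>\tau$. As usual in time-optimal spin control [11], we impose no bound on the real field $g$.

Initially all spins point along $+x$. The dynamics conserves the parity $\prod_n\sigma_n^x$, so the target is the even ground state $\Phi=(|{\uparrow\cdots\uparrow}\rangle+|{\downarrow\cdots\downarrow}\rangle)/\sqrt2$. As in [6], the ground-state probability is

$$
P_{gs}=|\langle\Phi|\Psi(\tau)\rangle|^2/\|\Psi(\tau)\|^2 .
$$

We set $J=1$ except when stating results. The Jordan–Wigner transformation splits the problem into independent modes $\varphi_k=\pi(2k-1)/N$, $k=1,\dots,N/2$ [2,5]. Write $c=\cos\varphi$ and $s=\sin\varphi$. After the scalar factor $\exp(-\int|\delta|\,dt)$ is removed, each mode obeys

$$
\dot\psi=i\big[(\tilde g-c)\sigma_z+s\,\sigma_x\big]\psi,\qquad \psi=(u,v)^T,\qquad \psi(0)=|0\rangle=(1,0)^T . \tag{3}
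$$

Its target is $\psi_f=(\sin\frac\varphi2,\cos\frac\varphi2)^T$, and

$$
P_{gs}=\prod_kP_k,\qquad P_k=|\langle\psi_f|\psi(\tau)\rangle|^2/\|\psi(\tau)\|^2 .
$$

### 2.2 The minimal annealing time

Fix $0<p<1$. Let $\tau_*(N,\Delta)$ be the infimum of the durations of schedules with $P_{gs}>p$.

**Theorem.** *There is a constant $C$, depending only on $p$, such that the following holds for all even $N\ge C$.*

*(a) For every $\Delta>0$,*

$$
J\tau_*\ge\frac1{2\Delta}\ln\Big[1+\Delta\Big(\frac{2\sqrt p}{\pi}N-1\Big)\Big].
$$

*This remains true if each spin has its own field $g_n(t)+i\delta_n(t)$ with $|\delta_n|\le\Delta$.*

*(b) For $1/N\le\Delta\le1/2$,*

$$
J\tau_*\le\frac{\ln(N\Delta)+C}{2\Delta}+C\ln N .
$$

*The schedule uses only the values $\delta=0$ and $\delta=\Delta$.*

*(c) For $\Delta\ge1/2$,*

$$
J\tau_*\le C\,\frac{\ln(2+\Delta)}{\Delta}\,\ln N .
$$

The bounds combine as follows.

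- For $1/N\le\Delta\le1/\ln N$, we have $\tau_*=[\ln(N\Delta)+O(1)]/(2J\Delta)$.
- For every fixed $\Delta$, we have $\tau_*=\Theta(\ln N)$. If $\Delta\le1/2$, the coefficient of $\ln N$ is $[1+O(\Delta)]/(2J\Delta)$.
- Any prescribed $N$-independent time is reached with $\Delta=O(\ln N\,\ln\ln N)$, and requires $\Delta=\Omega(\ln N)$.

### 2.3 The lower bound

Put $\ell=\frac12+\frac{e^{2\Delta\tau}-1}{2\Delta}$. Part (a) follows from the inequality

$$
P_{gs}\le(\pi\ell/N)^2 . \tag{4}
$$

**Uniform field.** Define $\vartheta\in[0,\pi/2]$ by $\tan\vartheta=|v/u|$. Equation (3) gives, almost everywhere,

$$
\dot\vartheta\le s+\delta\sin2\vartheta\le\varphi+2\Delta\vartheta .
$$

Since $\vartheta(0)=0$, we get $\vartheta(\tau)\le\varphi(\ell-\frac12)$. Hence

$$
\sqrt{P_k}\le\sin\big(\vartheta(\tau)+\varphi_k/2\big)\le\varphi_k\ell .
$$

The mode $k=1$ proves (4).

Using all modes shows that $P_{gs}$ drops very quickly below this time. If $x=N/(\pi\ell)\ge1$, then

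$$
-\ln P_{gs}\ge\sum_{2k-1\le x}2\ln\frac{x}{2k-1}\ge\int_1^x\ln\frac xy\,dy=x-1-\ln x . \tag{5}
$$

The same argument bounds the survival probability $P_{sur}=\|\Psi(\tau)\|^2$. With the scalar factor restored, the evolution is a contraction, so $|u|\le1$ and $|v|\le s\tau$. Thus (5) also holds for the product $P_{sur}P_{gs}$, with $\ell$ replaced by $\tau+\frac12$:

$$
P_{sur}P_{gs}\le x_0e^{1-x_0}\qquad\text{if}\quad x_0=\frac{N}{\pi(J\tau+1/2)}\ge1 . \tag{6}
$$

**Site-dependent fields.** We use the fact that reversing the fermionic boundary condition changes the parity of the Ising ground state [12].

Introduce Majorana operators with $\sigma_n^x=i\gamma_{2n-1}\gamma_{2n}$ and $\sigma^z_n\sigma^z_{n+1}=i\gamma_{2n}\gamma_{2n+1}$. In the even sector, $\gamma_{2N+1}=-\gamma_1$. For $w\in\mathbb C^{2N}$ let $\gamma(w)=\sum_jw_j\gamma_j$. The vectors $w$ with $\gamma(w)\Psi(t)=0$ form an $N$-dimensional subspace, which evolves by

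$$
\dot w=(F(t)+B)w .
$$

Here $F$ has the block $\tilde g_n\begin{pmatrix}0&-1\\1&0\end{pmatrix}$ on each site, and $B$ has the block $\begin{pmatrix}0&-1\\1&0\end{pmatrix}$ on each bond, with the opposite sign on the last bond. The annihilators of $\Phi$ form the $+i$ eigenspace of $B$.

Define $B_\theta$, for $0\le\theta\le\pi$, by multiplying the entry of $B$ from site $n$ to site $n+1$ by $e^{i\theta/N}$, and the transposed entry by $e^{-i\theta/N}$. Let $U_\theta(t',t)$ be the propagator of $F+B_\theta$. Let $\mathcal L_\theta$ be the image of the initial subspace under $U_\theta(\tau,0)$, and let $\Pi_\theta=(1-iB_\theta)/2$ be the projector on the $+i$ eigenspace of $B_\theta$.

At $\theta=\pi$, the site-dependent phases $e^{i\pi n/N}$ transform this problem into the one with $\gamma_{2N+1}=+\gamma_1$. There the evolved state is still even, while the Ising ground state is odd.

It follows that $\mathcal L_\pi$ contains a unit vector $w_\pi$ with $\Pi_\pi w_\pi=0$. Otherwise $\mathcal L_\pi$ would be a graph over the range of $\Pi_\pi$. The evolved state would then have the Thouless form [13], an exponential of pair-creation operators applied to that ground state, and so it would be odd.

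The Hermitian part of $F+B_\theta$ has norm at most $\Delta$, and $\|\partial_\theta B_\theta\|=1/N$. Therefore

$$
X_\theta=(\partial_\theta U_\theta)U_\theta^{-1}=\int_0^\tau U_\theta(\tau,t)\,(\partial_\theta B_\theta)\,U_\theta(\tau,t)^{-1}dt
$$

satisfies $\|X_\theta\|\le(\ell-\frac12)/N$.

Transport $w_\pi$ back to $\theta=0$ by taking $\partial_\theta w_\theta$ to be the component of $X_\theta w_\theta$ orthogonal to $\mathcal L_\theta$. This keeps $w_\theta$ a unit vector in $\mathcal L_\theta$. Since $\|\partial_\theta\Pi_\theta\|=1/(2N)$, we obtain $\|\Pi_0w_0\|\le\pi\ell/N$.

Finally, the operator $d=\gamma(w_0)/\sqrt2$ satisfies $\{d,d^\dagger\}=1$ and $d\,\Psi(\tau)=0$. Hence $\Psi(\tau)=dd^\dagger\Psi(\tau)$, and

$$
P_{gs}\le\|d^\dagger\Phi\|^2=\|\Pi_0w_0\|^2 .
$$

This proves (4), and with it part (a).

## 3 Quench Dynamics for Weak Decay

The schedule has four stages:

1. A Hermitian stage brings all modes except those of long wavelength close to $\psi_f$.
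2. A short Hermitian stage rotates $\psi_f$ into an eigenvector of the Hamiltonian with $\tilde g=i\Delta$.
3. The constant field $i\Delta$ filters the long-wavelength modes.
4. The rotation of stage 2 is undone.

The filter amplifies errors at $\varphi>\pi/2$, so stages 1 and 2 must be very accurate there.

### 3.1 Hermitian pulses

Put $q=\pi-\varphi$ and $R(\theta)=e^{-i\theta\sigma_y/2}$, so that $\psi_f=R(q)|0\rangle$. A short, strong pulse of $g$ produces a *kick* $Z(\beta)=e^{i\beta\sigma_z}$. Evolution for a time $\theta$ with $\tilde g=0$ produces $I(\theta)=R(q)Z(\theta)R(-q)$.

We treat kicks as instantaneous. This is legitimate because there are finitely many modes, the condition $P_{gs}>p$ is open, and $\tau_*$ is an infimum.

Let $\mathcal G_m$ be the set of $SU(2)$-valued trigonometric polynomials $U(q)$ of degree at most $m$ with $U(-q)=\sigma_zU(q)\sigma_z$. The next two lemmas are standard tools of quantum signal processing [14,15]. That method was applied to the Hermitian Ising ring in [3].

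**Lemma 1.** *Every $U\in\mathcal G_m$ is realized, up to a sign, by $m+1$ kicks and free evolution of total duration at most $\pi m$.*

*Proof.* We use Theorem 3 of [14], after a fixed rotation about the $z$ axis. It states that an $SU(2)$-valued function equals $Z(\beta_0)\prod_{j=1}^dR(q)Z(\beta_j)$, for some real $\beta_j$, if and only if its first column is
$$
\big(P_1(\cos\tfrac q2),\ \sin\tfrac q2\,P_2(\cos\tfrac q2)\big)^T .
$$
Here $P_1$ and $P_2$ are complex polynomials of degrees at most $d$ and $d-1$, with the parities of $d$ and $d-1$.

Elements of $\mathcal G_m$ satisfy this with $d=2m$. It remains to note that $R(q)Z(\beta)R(q)=I(\beta+\frac\pi2)Z(-\frac\pi2)$ and $I(\theta+\pi)=-I(\theta)$. ∎

**Lemma 2.** *Let $f(q)$ be real, odd and $2\pi$-periodic. Suppose it is analytic, with $|f|\le2$, in the strip $|\mathrm{Im}\,q|\le\ln\frac32$. For $0<\eta<\frac12$, each of $R(f)$ and $e^{if\sigma_x/2}$ lies within $\eta$ of an element of $\mathcal G_m$, uniformly in real $q$, with $m=O(\ln\frac1\eta)$.*

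*Proof.* The Fourier coefficients of $e^{if/2}$ are real and decay exponentially. Truncating and rescaling gives a trigonometric polynomial $h_1$ of degree $m=O(\ln\frac1\eta)$ with real coefficients, $|h_1|\le1$ and $|h_1-e^{if/2}|\le\eta^2/9$.

By the Fejér–Riesz theorem, $1-|h_1|^2=|h_2|^2$, where $h_2$ also has real coefficients and degree at most $m$. Moreover $|h_2|^2\le2\eta^2/9$. Then

$$
\mathrm{Re}\,h_1-i\sigma_y\,\mathrm{Im}\,h_1+i\sigma_z\,\mathrm{Re}\,h_2+i\sigma_x\,\mathrm{Im}\,h_2
$$

belongs to $\mathcal G_m$ and lies within $\eta$ of $R(f)$. Conjugation by a kick turns $-\sigma_y$ into $\sigma_x$. ∎

### 3.2 Preparation

Let $1/N\le\Delta\le1/2$. Let $K\ge9$ be the least odd integer exceeding $4/\Delta$. Define the filtering time $T$ and an integer $m$ by

$$
e^{2\Delta T}=\frac{2N\Delta}{\sqrt{1-p}},\qquad m=\lceil8\Delta T\rceil . \tag{7}
$$

We prescribe the amplitude of the excited state after stage 1 to be

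$$
E=\cos^{2m+1}(\varphi/2)\,D,\qquad D=\frac{\sin(K\varphi/2)}{K\sin(\varphi/2)} .
$$

The power of the cosine is the error profile of fixed-point search [16]. It protects the short wavelengths. The Dirichlet kernel $D$, which also appears in [3], increases the ground-state amplitude near $\varphi=0$.

As a polynomial in $y=\cos^2(\varphi/2)$, $E^2=y^{2m+1}D^2$ has all its zeros in $[0,1)$. It is at most $1$ for $y\le1$ and at least $1$ for $y\ge1$. So $(1-E^2)/(1-y)$ is a nonnegative polynomial on the real line. It therefore equals $|Q(y)|^2$ for a complex polynomial $Q$ of degree $m+(K-1)/2$.

With $G=\sin(\varphi/2)\,Q(y)$, we have

$$
U_1=R(q)\begin{pmatrix}G&-E\\E&\bar G\end{pmatrix}\in\mathcal G_{m+(K+1)/2}.
$$

Stage 1 applies $U_1$ and leaves the state $R(q)(G,E)^T$.

We next bound $|E/G|$. For $0<z=\varphi/2\le\pi/2$,

$$
D^{-2}-1=\sin^2z\sum_{j=1}^{K-1}\csc^2(z+j\pi/K)\ \ge\ \tfrac14K^2\sin^2z .
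$$

For $z<\pi/K$ the inequality holds because the sum is even, convex, and equal to $(K^2-1)/3$ at zero. For $z\ge\pi/K$ it follows from $D^{-2}\ge K^2\sin^2z\ge4$.

Now use $|G/E|^2=E^{-2}-1\ge(D^{-2}-1)\cos^{-4m-2}z$ and $\cos z\le e^{-z^2/2}$. This gives

$$
\Big|\frac EG\Big|\le\frac{2e^{-m\varphi^2/4}}{K\sin(\varphi/2)} . \tag{8}
$$

### 3.3 Filtering

For $\tilde g=i\Delta$, the propagator over the time $T$ is $W=R(\Theta)e^{i\varepsilon T\sigma_z}R(-\Theta)$, where

$$
\varepsilon=\sqrt{1-\Delta^2-2i\Delta\cos\varphi},\qquad
\Theta=q+\sum_{j\ge1}\frac{(-i\Delta)^j}{j}\sin jq\equiv q+\Theta_1+i\Theta_2 .
$$

Here $\mathrm{Re}\,\varepsilon>0$, and the real functions $\Theta_1$ and $\Theta_2$ collect the even and odd $j$, respectively.

From $|\varepsilon|^2\le1+\Delta^2$ we get $\mathrm{Re}\,\varepsilon\le1$ and $|\mathrm{Im}\,\varepsilon|\le\Delta$. Also $\mathrm{Im}\,\varepsilon=-\Delta\cos\varphi/\mathrm{Re}\,\varepsilon$. Treating $\varphi\le\pi/2$ and $\varphi>\pi/2$ separately, we find

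$$
\mathrm{Im}\,\varepsilon\le-\Delta(1-\varphi^2). \tag{9}
$$

Let $\chi=\int_0^{\Theta_2}\mathrm{sech}\,z\,dz$, so that $\tan(\chi/2)=\tanh(\Theta_2/2)$. Define the unitary matrix

$$
V=R(q)\,R(\Theta_1)\,e^{i\chi\sigma_x/2}\,R(-q).
$$

We first analyze the ideal sequence $V^{-1}WV$.

The matrix $S=e^{-i\chi\sigma_x/2}R(i\Theta_2)$ has unit determinant and satisfies $S|0\rangle=\sqrt{\cosh\Theta_2}\,|0\rangle$ and $S^\dagger S=e^{\Theta_2\sigma_y}$. So it is upper triangular, with $S_{11}S_{12}=\mu\equiv-i\sinh\Theta_2$. Consequently,

$$
R(-q)V^{-1}WVR(q)=Se^{i\varepsilon T\sigma_z}S^{-1}
=\begin{pmatrix}e^{i\varepsilon T}&\mu(e^{-i\varepsilon T}-e^{i\varepsilon T})\\0&e^{-i\varepsilon T}\end{pmatrix}.
$$

In the eigenbasis of the Ising term, the final state is therefore

$$
e^{i\varepsilon T}(G-\mu E)\begin{pmatrix}1+\mu\xi\\ \xi\end{pmatrix},\qquad \xi=\frac{e^{-2i\varepsilon T}E}{G-\mu E}. \tag{10}
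$$

Since $|\sin jq|\le j\sin\varphi$, we have $|\Theta_2|\le\frac23\sin\varphi$, and so $|\mu|\le\sin\varphi$. By (8), $|\mu E/G|\le4/K\le\frac12$. Combining (7), (8) and (9),

$$
|\xi|\le\frac{4e^{-2\Delta T}e^{(2\Delta T-m/4)\varphi^2}}{K\sin(\varphi/2)}\le\frac{\Delta\,e^{-2\Delta T}}{\sin(\varphi/2)} .
$$

The column in (10) has squared norm at least $1/(1+|\mu|^2)\ge\frac12$. Thus $1-P_k\le2|\xi|^2$. The identity $\sum_k\csc^2(\varphi_k/2)=N^2/2$ then gives

$$
\sum_k(1-P_k)\le(N\Delta)^2e^{-4\Delta T}=\frac{1-p}4 . \tag{11}
$$

It remains to realize $V$. In the strip of Lemma 2, the series for $\Theta_1$ and $\Theta_2$ are bounded by $\mathrm{artanh}\frac34<1$. Hence $|\chi|\le1/\cos1<2$ there.

Lemma 2 with $\eta=N^{-3}$ gives $\tilde V\in\mathcal G_{m'}$ with $m'=O(\ln N)$ and $\|\tilde V-V\|\le2\eta$. Its inverse also lies in $\mathcal G_{m'}$. Stages 2 and 4 apply $\tilde V$ and $\tilde V^{-1}$.

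Since $\|W\|\le e^{\Delta T}$, this replacement changes the final vector by at most $4\eta e^{\Delta T}$. By (8), $|G|\ge1/N$ for every mode, so the vector (10) has norm at least $e^{-\Delta T}/(3N)$. The relative error is thus at most $12\eta Ne^{2\Delta T}=O(1/N)$.

For the actual schedule, (11) therefore becomes $\sum_k(1-P_k)\le(1-p)/2+O(1/N)$. This gives $P_{gs}>p$ for large $N$. By Lemma 1, the total duration is at most

$$
T+\pi\Big(m+\frac{K+1}2+2m'\Big)=\frac{\ln(N\Delta)+O(1)}{2\Delta}+O(\ln N).
$$

This proves part (b).

The same error estimate shows that kicks of amplitude $N^{O(1)}$ suffice. If the Ising coupling can be switched off during the $O(\Delta^{-1}+\ln N)$ kicks, the bound in (b) holds with $|g|\le1$ and a larger $C$.

## 4 Quench Dynamics for Strong Decay

The Hermitian stages of Section 3 take a time of order $\ln N$, however large $\Delta$ is. We now replace them by three weak, short pulses whose effect is magnified by the decay.

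For $1/2\le\Delta\le2000$, part (c) follows from part (b) at $\Delta=1/2$. So assume $\Delta\ge2000$.

### 4.1 Weak pulses

In the frame rotating with the angle $\Gamma(t)=\int_0^tg\,dt'$, Eq. (3) reads

$$
\dot u=-(\delta+ic)u+isa\,v,\qquad \dot v=is\bar a\,u+(\delta+ic)v, \tag{12}
$$

with $a=e^{-2i\Gamma}$. Every point of the closed unit disc is the mean of two points of the unit circle, and kicks can alternate rapidly between these. By the Lie–Trotter formula, any step function $a(t)$ with $|a|\le1$ can thus be simulated to arbitrary accuracy at no cost in time. A final kick restores the original frame. We may therefore treat $a(t)$ as a free control.

The next lemma shows that a short pulse can have a prescribed spectrum on the whole band. It is a quantitative form of superoscillation [17].

**Lemma 3.** *Let $f$ be entire, $\|f\|=\max_{|c|\le8}|f(c)|$, $0<h\le1/16$ and $n\ge1$. There is a step function $b$ on $[0,nh]$ with $|b|\le3\|f\|h^{-n}$ and*

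$$
\Big|\int_0^{nh}b(t)e^{2ict}dt-f(c)\Big|\le3\|f\|\,4^{-n}\qquad(-1\le c\le1).
$$

*Proof.* Put $\zeta=(e^{2ich}-1)/(2ih)$. For $-1\le c\le1$ we have $|\zeta|\le|c|\le1$. The inverse function $c(\zeta)=\ln(1+2ih\zeta)/(2ih)$ is analytic for $|\zeta|\le4$, where $|c/\zeta|\le2$. Hence

$$
f(c)\,c/\zeta=\sum_jF_j\zeta^j,\qquad |F_j|\le2\|f\|4^{-j}.
$$

Define $b_j$ by $\sum_{j<n}F_j\zeta^j=h\sum_{j<n}b_je^{2icjh}$, and let $b=b_j$ on $[jh,(j+1)h)$. The integral then equals $(\zeta/c)\sum_{j<n}F_j\zeta^j$. It differs from $f(c)$ by at most $\frac83\|f\|4^{-n}$.

As a polynomial in $e^{2ich}$, $\zeta^j$ has coefficients whose moduli sum to $h^{-j}$. Therefore $\sum_j|b_j|\le\frac83\|f\|h^{-n}$. ∎

### 4.2 Three shears give the ground state

Consider the entire functions

$$
f_1=N^{12},\qquad f_2=\tfrac12N^{1-c},\qquad f_3=\frac{1+c-2N^{c-1}+N^{-2}(1-c)}{1-c^2}.
$$

The numerator of $f_3$ vanishes at $c=\pm1$. By the maximum principle, $\|f_2\|,\|f_3\|\le N^9$.

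Since $1/f_2+s^2f_3=1+c+N^{-2}(1-c)$, direct multiplication gives

$$
\begin{pmatrix}1&0\\sf_3&1\end{pmatrix}
\begin{pmatrix}1&sf_2\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\sf_1&1\end{pmatrix}
\begin{pmatrix}1\\0\end{pmatrix}
=sf_1f_2\begin{pmatrix}s\\1+c+N^{-2}(1-c)\end{pmatrix}+\begin{pmatrix}1\\sf_3\end{pmatrix}. \tag{13}
$$

The vector $(s,1+c)^T$ is proportional to $\psi_f$. For every mode, $s\ge2/N$ and $f_2\ge\frac12$. So the main term $sf_1f_2\,(s,1+c)^T$ has norm at least $2N^{10}$. Each of the two remaining terms in (13) is a relative correction of at most $1/N$.

### 4.3 Realization of the shears

Let $\Lambda(t)=2\int_t^\tau\delta\,dt'$ and

$$
\tilde u=u\,e^{-\Lambda/2-ic(\tau-t)},\qquad \tilde v=v\,e^{\Lambda/2+ic(\tau-t)} .
$$

The vector $(\tilde u,\tilde v)$ is proportional to $(1,0)$ at $t=0$ and equals $(u,v)$ at $t=\tau$. By (12),

$$
\dot{\tilde u}=isa\,e^{-\Lambda-2ic(\tau-t)}\,\tilde v,\qquad
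\dot{\tilde v}=is\bar a\,e^{\Lambda+2ic(\tau-t)}\,\tilde u . \tag{14}
$$

Choose

$$
h=\frac{\ln\Delta}{\Delta}\le\frac1{256},\qquad n=\lceil27\log_2N\rceil,\qquad M=h^{-3n/2},\qquad e^\lambda=M^2 .
$$

The schedule has three pulses of length $nh$ with $\delta=0$. During them, $\Lambda$ equals $\lambda$, $-\lambda$ and $\lambda$, respectively.

After each pulse we set $a=0$ and move $\Lambda$ to its next value. These three intervals have $\delta=\Delta,-\Delta,\Delta$ and lengths $\lambda/\Delta$, $\lambda/\Delta$, $\lambda/(2\Delta)$. The vector $(\tilde u,\tilde v)$ is constant during them.

Since $\lambda\le3n\ln\Delta$, the duration satisfies

$$
\tau=3nh+\frac{5\lambda}{2\Delta}\le11\,nh,\qquad\text{and hence}\quad e^{16\tau}\le2^n . \tag{15}
$$

Suppose that pulse $j$ occupies the interval $\tau-t\in[t_j,t_j+nh]$.

- For $j=1,3$, take $b$ from Lemma 3 for the function $f_j(c)e^{-2ict_j}$, and set $i\bar a\,e^{\lambda}=b(\tau-t-t_j)$.
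- For $j=2$, take $b$ for the function $f_2(-c)e^{-2ict_2}$, and set $ia\,e^\lambda=b(\tau-t-t_2)$.

By (15), these functions have norm at most $N^{12}2^n$. Thus $|b|\le3\cdot2^{3n/2}h^{-n}$. Since $M\ge16^nh^{-n}$, both $|b|$ and $1+\int|b|\,dt$ are at most $M$. In particular $|a|\le1/M$, so the pulses are admissible.

During each pulse, one of the two couplings in (14) has modulus $s|b|$, and the other has modulus $s|b|M^{-4}$. If the second is dropped, the propagator is exactly a shear. By Lemma 3, its off-diagonal entry differs from $sf_j$ by at most $3N^{12}2^{-n}\le3N^{-15}$.

Without the second coupling, all intermediate propagators have norm at most $M$. The time integral of the modulus of the second coupling is at most $M^{-3}$. By the Dyson series, restoring it changes the propagator by at most

$$
M\big(e^{M^{-2}}-1\big)\le2/M\le N^{-15}.
$$

So each pulse is within $4N^{-15}$ of the corresponding factor in (13), and each factor has norm at most $2N^{12}$. The final vector therefore differs from (13) by at most $3\cdot4N^{-15}(3N^{12})^2=108N^9$.

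The total error relative to the main term is at most $56/N$. Thus $1-P_k=O(N^{-2})$ for every mode, and $P_{gs}=1-O(1/N)$. By (15),

$$
J\tau\le11\,\lceil27\log_2N\rceil\,\frac{\ln\Delta}{\Delta}.
$$

This proves part (c) and completes the proof of the theorem.

## 5 Conclusions

We have determined how the minimal NQA time for the Ising ring depends on the decay parameter, to leading order for weak decay and up to a factor $O(\ln\Delta)$ for strong decay. For weak decay the time is $\ln(N\Delta)/(2J\Delta)$, and site-dependent fields cannot improve on it. The slowing down predicted by (1) at large $\delta$ is not intrinsic to the model. With a suitable schedule, a decay parameter of order $\ln N\,\ln\ln N$ gives a time independent of $N$.

Our schedules are pulsed rather than adiabatic, and they use strong real fields. With real fields alone, such pulses still need a time of order $N$, so the speedup is due to the decay. The strong-decay schedule also uses both signs of $\delta$, and we have not bounded the amplitude or precision of its real field by a polynomial in $N$.

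As in [5,6], the probability $P_{gs}$ is conditioned on survival. By (6), every uniform schedule with $J\tau\ll N$ and $P_{gs}>p$ has a survival probability exponentially small in $N/(J\tau+1)$. The result therefore concerns the duration of a successful run, not the total cost of repeating failed runs.

Two questions remain open: whether the factor $\ln\Delta$ in part (c) is necessary, and whether the coefficient $1/(2J\Delta)$ is exact at fixed $\Delta$.
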